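\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ASL}{\operatorname{ASL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sph}{\mathrm{S}_1^{d-1}}
\newcommand{\scrB}{\mathcal{B}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrP}{\mathcal{P}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bs}{\backslash}
\newcommand{\nbar}{\overline{n}}
\newcommand{\trans}{{}^{\mathrm{t}}}
\newcommand{\bn}{\boldsymbol{0}}
\newcommand{\vecb}{\boldsymbol{b}}
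\newcommand{\vecc}{\boldsymbol{c}}
\newcommand{\vece}{\boldsymbol{e}}
\newcommand{\vecm}{\boldsymbol{m}}
\newcommand{\vecq}{\boldsymbol{q}}
\newcommand{\vecs}{\boldsymbol{s}}
\newcommand{\vecv}{\boldsymbol{v}}
\newcommand{\vecw}{\boldsymbol{w}}
\newcommand{\vecy}{\boldsymbol{y}}
\newcommand{\vecz}{\boldsymbol{z}}
\newcommand{\vecalf}{\boldsymbol{\alpha}}
\newcommand{\vecbeta}{\boldsymbol{\beta}}
\newcommand{\vecomega}{\boldsymbol{\omega}}

\title[Free path lengths without measure classification]{Free path lengths in a union of lattices without measure classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof and Str\"ombergsson proved that the free path length in a Lorentz gas on $N$ pairwise incommensurable lattices has a limit distribution in the Boltzmann-Grad limit, with a power-law tail whose exponent depends on $N$. Their proof rests on Ratner's measure classification theorem and Shah's theorem on expanding translates. We give a short proof that uses neither. The only dynamical results we quote are the classical ergodic theorems and the Howe--Moore theorem. The main point is to apply the latter on an orbit of infinite volume, which excludes all unwanted limit measures without identifying them.
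\end{abstract}

\maketitle

\section{Introduction}

In the Lorentz gas \cite{Lorentz}, a point particle moves with unit speed among fixed balls of radius $\rho$, one at each point of a locally finite set $\scrP\subset\R^d$, $d\geq2$. If the particle starts at $\vecq$ with velocity $\vecv\in\Sph$, its free path length is
\begin{equation}
\tau_1(\vecq,\vecv;\rho)=\inf\{\tau>0:\vecq+\tau\vecv\in\scrP+\scrB_\rho^d\},
\end{equation}
where $\scrB_\rho^d$ is the open ball of radius $\rho$ about the origin. One asks for the distribution of $\rho^{d-1}\tau_1$ in the Boltzmann-Grad limit $\rho\to0$. The answer is exponential for a Poisson configuration \cite{BBS,Gallavotti,Spohn}. For a lattice it is heavy-tailed \cite{BZ,BGW,partI}, and the density between consecutive collisions decays like $\xi^{-3}$ \cite{partIV}. Marklof and Str\"ombergsson \cite{MS} found the limit when $\scrP$ is a union of $N$ pairwise incommensurable affine lattices. The lattices become independent, and the decay is $\xi^{-N-2}$. Palmer and Str\"ombergsson \cite{PS} have since treated arbitrary finite unions and the full flight process.

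The heart of \cite{MS} is the equidistribution of large spheres in a product of $N$ spaces of lattices or affine lattices. It is deduced there from the theorems of Ratner \cite{Ratner91} and Shah \cite{Shah96}, the cases treated in \cite{farey,partI}, and an analysis of intermediate Lie algebras. Effective methods, which are considerably more involved, are available for one affine lattice \cite{Kim,Str} and for arithmetic quotients of products of copies of $\SL(2,\R)$ \cite{LMW,LMY}. For cocompact lattices in such products, Shah \cite{Shah07} gave a direct proof of the orbit closure theorem; his equidistribution statement still uses the classification of invariant measures.

In this note we prove the equidistribution theorem and the limit theorems of \cite{MS} directly, for all $d$ and $N$. We use no classification of measures or orbit closures, no non-divergence estimate and no Lie algebras. One induction covers lattices and affine lattices together, and it runs as follows. A limit measure other than Haar measure must give positive mass to a set $E$ which is, roughly, a graph over the first factor. Two distinct points over the same base point are rarely carried into $E$ at the same time. Hence, on the orbit of the initial point under $\SL(d,\R)$, the limiting density of points carried into $E$ is an integrable function. It is also invariant under the stable horospherical subgroup. Incommensurability says that the orbit has infinite volume, so the density vanishes by the Howe--Moore theorem.

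The first of these steps is Ratner's shearing argument from her work on joinings \cite{Ratner83} (cf.~\cite[Section 1.5]{Morris}). The second is a bare case of the covering argument of Dani and Margulis \cite{DM}. Both are proved in full below. We know of no earlier use of the last step. It is what allows us to stop at the crude information about $E$, without showing that any measure is algebraic.

Sections \ref{sec:Free} and \ref{sec:Transition} state the limit theorems; the former also corrects the order of a product and an integral in \cite[Theorem 1]{MS}. The equidistribution theorem is stated in Section \ref{sec:Equi} and proved in Sections \ref{sec:Invariant} and \ref{sec:Translates}. The limit theorems are deduced in Section \ref{sec:Proofs}.

\section{Free path length}\label{sec:Free}

Let $G=\SL(d,\R)$ act on row vectors from the right. Two lattices in $G$ are \emph{incommensurable} if their intersection has infinite index in them. We fix
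\begin{equation}
\scrP=\bigcup_{i=1}^N\scrL_i,\qquad \scrL_i=\nbar_i^{-1/d}(\Z^d+\vecomega_i)M_i,
\end{equation}
with $\vecomega_i\in\R^d$, $M_i\in G$, $\nbar_i>0$ and $\sum_i\nbar_i=1$. We assume that the groups $M_i^{-1}\SL(d,\Z)M_i$ are pairwise incommensurable. Equivalently, $M_iM_j^{-1}$ lies outside the commensurator of $\SL(d,\Z)$ for $i\neq j$.

Fix $\vecq\in\R^d$ and put $\vecalf_i=\vecomega_i-\nbar_i^{1/d}\vecq M_i^{-1}$. Let $\vecbeta:\Sph\to\R^d$ be continuous. If $\vecq\in\scrP$, we require that no ray $\vecbeta(\vecv)+\R_{\geq0}\vecv$ meets $\scrB_1^d$. We write $\tau_1=\tau_1(\vecq+\rho\vecbeta(\vecv),\vecv;\rho)$, where $\vecv$ is distributed according to an absolutely continuous probability measure $\lambda$ on $\Sph$. Choose $K:\Sph\to\SO(d)$, smooth away from one point, with $\vecv K(\vecv)=\vece_1$. Define the exit parameter $\vecz(\vecv)$ by
\begin{equation}
\vecbeta(\vecv)K(\vecv)=(b(\vecv),\vecz(\vecv))\in\R\times\R^{d-1}.
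\end{equation}

The limit is described by random affine lattices $\Theta_{\vecalf}$. For $\vecalf\notin\Q^d$, let $\Theta_{\vecalf}$ be Haar distributed in the space $\ASL(d,\Z)\bs\ASL(d,\R)$ of affine lattices of covolume one. For $\vecalf\in r^{-1}\Z^d$ with $r$ a positive integer, let $\Theta_{\vecalf}=(\Z^d+\vecalf)M$ with $M$ Haar distributed in $\Gamma(r)\bs G$, where $\Gamma(r)$ is the principal congruence subgroup. For $\vecz\in\R^{d-1}$ consider the cylinder
\begin{equation}
\fZ(\vecz)=\R_{>0}\times(\vecz+\scrB_1^{d-1}).
\end{equation}
Label the points of $\Theta_{\vecalf}$ by $\Z^d$, using a fundamental domain. Each point other than the origin, and each difference of two distinct points, has an absolutely continuous law. By Kronecker's theorem, almost surely every ray in direction $\vece_1$ is dense modulo the underlying lattice. Hence $\Theta_{\vecalf}\cap\fZ(\vecz)$ almost surely has a unique point $(\xi,\vecz+\vecw)$ with least first coordinate, which we call the \emph{first point}, and $(\xi,\vecw)$ has a density $\Phi_{\vecalf}(\xi,\vecw,\vecz)$. Put
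\begin{equation}
F_{\vecalf}(\xi,\vecz)=\int_\xi^\infty\int_{\scrB_1^{d-1}}\Phi_{\vecalf}(\xi',\vecw,\vecz)\,d\vecw\,d\xi'.
\end{equation}
For $\vecalf\notin\Q^d$ this is a function $F(\xi)$ of $\xi$ alone, by translation invariance. The case $N=1$ of Theorem \ref{thm:kernel} below identifies $\Phi_{\vecalf}$ with the single-lattice transition kernel of \cite{partI}.

\begin{thm}\label{thm:free}
For every $\xi\geq0$,
\begin{equation}\label{eq:free}
\lim_{\rho\to0}\lambda\bigl(\{\vecv:\rho^{d-1}\tau_1\geq\xi\}\bigr)
=\int_{\Sph}\prod_{i=1}^N F_{\vecalf_i}\bigl(\nbar_i\xi,\vecz(\vecv)\bigr)\,d\lambda(\vecv).
\end{equation}
\end{thm}

In \cite[Theorem 1]{MS} each factor is integrated over $\vecv$ before the product is taken. This agrees with \eqref{eq:free} whenever at most one factor depends on $\vecv$. That is so if $\vecbeta=\bn$, or if at most one $\vecalf_i$ is rational, as in both special cases studied there. In general the integral must be taken last, as it is in \cite[Theorem 4]{MS}. For instance, if $N=2$, $\vecalf_i=\bn$ and $\nbar_i=\frac12$, the two expressions differ by the variance of $F_{\bn}(\xi/2,\vecz(\vecv))$. This variance is positive for large $\xi$ if $\vecz(\vecv)$ takes each of the values $\bn$ and $\vecz_0=(2,0,\ldots,0)$ with positive probability. Indeed $F_{\bn}(\xi,\bn)=0$ for large $\xi$ by Minkowski's theorem, while $F_{\bn}(\xi,\vecz_0)>0$ because $\Z^d\diag(\frac14,4,1,\ldots,1)$ avoids the closure of $\fZ(\vecz_0)$.

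The power law follows from Theorem \ref{thm:free} exactly as in \cite[Sections 2 and 3]{MS}. With $\overline\sigma=\vol(\scrB_1^{d-1})$ and $C=2^{1-d}\overline\sigma/(d(d+1)\zeta(d))$, the single-lattice estimates of \cite{partIV} give $F\sim C\xi^{-1}$, $F'\sim-C\xi^{-2}$ and $F''\sim2C\xi^{-3}$. By Leibniz' rule, the density between consecutive collisions is
\begin{equation}
\frac1{\overline\sigma}\,\frac{d^2}{d\xi^2}\prod_{i=1}^NF(\nbar_i\xi)
\sim\frac{N(N+1)\,C^N}{\overline\sigma\,\nbar_1\cdots\nbar_N}\,\xi^{-N-2}\qquad(\xi\to\infty).
\end{equation}

\section{The transition kernel}\label{sec:Transition}

Theorem \ref{thm:free} is a marginal of a joint limit law, which is \cite[Theorem 4]{MS}. Let $h_1$ be the index of the lattice carrying the first scatterer hit, the smallest index being chosen in case of a tie. Let $\vecw_1\in\Sph$ be the outward normal at the point of impact. For a subset $\fU$ of the hemisphere $\{\vecv\in\Sph:v_1>0\}$, let $\fU_\perp\subset\scrB_1^{d-1}$ be its projection to the last $d-1$ coordinates.

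\begin{thm}\label{thm:kernel}
If $\partial\fU$ has measure zero, $0\leq\xi_1<\xi_2\leq\infty$ and $1\leq j\leq N$, then
\begin{multline}\label{eq:kernel}
\lim_{\rho\to0}\lambda\bigl(\{\vecv:\rho^{d-1}\tau_1\in[\xi_1,\xi_2),\ -\vecw_1K(\vecv)\in\fU,\ h_1=j\}\bigr)\\
=\int_{\Sph}\int_{\xi_1}^{\xi_2}\int_{\fU_\perp}\nbar_j\Phi_{\vecalf_j}\bigl(\nbar_j\xi,\vecw,\vecz(\vecv)\bigr)
\prod_{i\neq j}F_{\vecalf_i}\bigl(\nbar_i\xi,\vecz(\vecv)\bigr)\,d\vecw\,d\xi\,d\lambda(\vecv).
\end{multline}
\end{thm}

\section{Equidistribution in products}\label{sec:Equi}

The group $\ASL(d,\R)$ consists of the pairs $(M,\vecy)$, acting on $\R^d$ by $\vecq\mapsto\vecq M+\vecy$, and $G$ is the subgroup $\vecy=\bn$. Let $X=X_1\times\cdots\times X_N$, where each $X_i=\Gamma_i\bs G_i$ is either
\begin{itemize}
\item \emph{linear}: $G_i=G$ and $\Gamma_i$ is any lattice in $G$; or
\item \emph{affine}: $G_i=\ASL(d,\R)$ and $\Gamma_i=\ASL(d,\Z)$.
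\end{itemize}
A bar denotes the linear part. Thus $\overline{(M,\vecy)}=M$, and an affine factor fibres over $\overline X_i=\SL(d,\Z)\bs G$ by $p_i\mapsto\overline p_i$. For a linear factor, $\overline X_i=X_i$. Let $\mu=\mu_1\times\cdots\times\mu_N$ be the Haar probability measure on $X$. We embed $G$ diagonally in $\widehat G=G_1\times\cdots\times G_N$ and set
\begin{equation}
\Phi^t=\begin{pmatrix}\e^{-(d-1)t}&\bn\\ \trans\bn&\e^t1_{d-1}\end{pmatrix},\qquad
n(\vecs)=\begin{pmatrix}1&\vecs\\ \trans\bn&1_{d-1}\end{pmatrix},\qquad U=n(\R^{d-1}).
\end{equation}

\begin{thm}\label{thm:equi}
Let $x\in X$. Assume that the stabilizers of $\overline x_1,\ldots,\overline x_N$ in $G$ are pairwise incommensurable, and that in each affine factor $x_i=(\Z^d+\vecalf_i)M_i$ with $\vecalf_i\notin\Q^d$. If $g\in G$ is random with an absolutely continuous law, then the law of $xg\Phi^t$ converges weakly to $\mu$ as $t\to\infty$.
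\end{thm}

We pass to spheres by Margulis' thickening argument (cf.~\cite{EM}).

\begin{cor}\label{cor:sphere}
Let $x$ be as in Theorem \ref{thm:equi}, and let $\vecv\in\Sph$ have an absolutely continuous law $\lambda$. Then the law of $(\vecv,xK(\vecv)\Phi^t)$ converges weakly to $\lambda\times\mu$. The same holds with $\R^{d-1}$ and $n$ in place of $\Sph$ and $K$.
\end{cor}

\begin{proof}
Let $P=\{h\in G:\vece_1h\in\R_{>0}\vece_1\}$. Away from the singular point of $K$, the map $(\vecv,h)\mapsto K(\vecv)h$ is a diffeomorphism onto an open subset of $G$. So Theorem \ref{thm:equi} applies to $g=K(\vecv)h$ if $h\in P$ is independent of $\vecv$ and has an absolutely continuous law. As $h\to1$ in $P$ we have $\Phi^{-t}h\Phi^t\to1$ uniformly in $t\geq0$. Concentrating $h$ near $1$, we get $\int f(xK(\vecv)\Phi^t)\,d\lambda(\vecv)\to\mu(f)$ for all $f\in C_c(X)$. Since $\lambda$ may be multiplied by any continuous density, joint convergence follows. The proof for $n$ is the same.
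\end{proof}

This contains the equidistribution theorems of \cite{MS} (Theorems 5, 7, 9 and 10 there). We will use the Howe--Moore theorem \cite{HM}: \emph{in a unitary representation of $G$ without non-zero invariant vectors, all matrix coefficients tend to zero at infinity.} It applies in particular to $L^2(\Delta\bs G)$ when $\Delta$ is discrete and of infinite covolume. The following consequence is well known.

\begin{lem}\label{lem:mixing}
For $f,f'\in L^2(X_i)$ and $h\in G_i$ we have $\int f(ph)f'(p)\,d\mu_i(p)\to\mu_i(f)\mu_i(f')$ as $\overline h\to\infty$ in $G$.
\end{lem}

\begin{proof}
For functions on $\overline X_i$ this is the Howe--Moore theorem. In the affine case their orthogonal complement is invariant and consists of the functions
\[
f\bigl((\Z^d+\vecalf)M\bigr)=\sum_{\vecm\in\Z^d\setminus\{\bn\}}\widehat f(\vecm,M)\,\e^{2\pi i\vecm\cdot\vecalf}.
\]
Here $|\widehat f|$ is square integrable on $Y=\SL(d,\Z)\bs\bigl((\Z^d\setminus\{\bn\})\times G\bigr)$, which is a countable union of quotients of $G$ of infinite volume. Translation by $h$ replaces $|\widehat f(\vecm,M)|$ by $|\widehat f(\vecm,M\overline h)|$. By Parseval's identity, the integral is bounded in modulus by a matrix coefficient of $L^2(Y)$ at $\overline h$, which tends to zero.
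\end{proof}

One matrix computation is needed. Write each component of $h\in\widehat G$ as
\[
\left(\begin{pmatrix}a&\vecb\\ \trans\vecc&D\end{pmatrix},\,(y_1,\vecy')\right),
\]
and let $\|\cdot\|$ be the maximum norm on all the entries. We call the entries of $\vecb$ and $\vecy'$ \emph{unstable}. The map $h\mapsto\Phi^{-t}h\Phi^t$ multiplies them by $\e^{dt}$ and $\e^t$ respectively, and fixes $a$. Let $W$ be the abelian group of those $h$ for which all non-zero entries of $h-1$ are unstable. The entries of
\[
h[\vecs]:=n(-\vecs)\,h\,n(\vecs)
\]
are polynomials in $\vecs$ of degree at most two, and the unstable ones are
\begin{equation}\label{eq:poly}
\vecb+\vecs(a1_{d-1}-D)-(\vecs\cdot\vecc)\,\vecs,\qquad \vecy'+y_1\vecs.
\end{equation}
The group $W$ commutes with $U$. Conversely, if $h$ commutes with $U$, then \eqref{eq:poly} gives $\vecc=\bn$, $y_1=0$ and $D=a1_{d-1}$, so that $a=\pm1$. Therefore
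\begin{equation}\label{eq:central}
h\text{ commutes with }U\text{ and }\|h-1\|\leq1\quad\Longrightarrow\quad h\in W.
\end{equation}
We write $Q=[0,1)^{d-1}$, and $|B|$ for the Lebesgue measure of $B\subset Q$.

\section{Invariant measures}\label{sec:Invariant}

In this section we assume $X\neq\overline X_1$. A \emph{proper quotient} of $X$ is a space other than $X$ obtained by deleting some factors and replacing some affine factors by their linear parts. We call a probability measure on $X$ \emph{admissible} if it is $U$-invariant and projects to Haar measure on every proper quotient.

\begin{lem}\label{lem:extra}
If an admissible measure $\nu$ is invariant under some $w\in W$ with $w\neq1$ and $\overline w_1=1$, then $\nu=\mu$.
\end{lem}

\begin{proof}
Suppose first that no $w_i$ is a non-zero translation. Let $X'$ be the product of the factors with $w_i\neq1$, and $X''$ the product of the others, which include $X_1$. Both are proper quotients. The element $w$ acts trivially on $X''$, and ergodically on $X'$ by Lemma \ref{lem:mixing}. For $f\in C_c(X')$ and $f'\in C_c(X'')$, invariance and the mean ergodic theorem give
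\[
\int ff'\,d\nu=\lim_{L\to\infty}\int\Bigl(\frac1L\sum_{l=1}^Lf(pw^l)\Bigr)f'(p)\,d\nu(p)=\mu(f)\mu(f').
\]

Now suppose that $w_j$ is the translation by $\vecy\neq\bn$. Write $p_j=(\Z^d+\vecalf)M$, with $\vecalf\in\R^d/\Z^d$ and $M$ in a fundamental domain for $\SL(d,\Z)$. Let $p'\in X'$ and $w'$ collect the other components of $p$ and $w$. For $\vecm\in\Z^d\setminus\{\bn\}$ and any bounded Borel function $f(M,p')$, invariance gives
\[
\int\e^{2\pi i\vecm\cdot\vecalf}f(M,p')\,d\nu
=\int\e^{2\pi i\vecm\cdot\vecalf}\Bigl(\frac1L\sum_{l=1}^L\e^{2\pi il\,\vecm\cdot\vecy M^{-1}}f(M,p'w'^{\,l})\Bigr)d\nu .
\]
The average depends only on $(M,p')$, whose law is Haar measure. For fixed $M$, it tends to zero in $L^2(X')$ by the mean ergodic theorem, unless $\e^{-2\pi i\vecm\cdot\vecy M^{-1}}$ is an eigenvalue of $w'$ on $L^2(X')$. There are only countably many eigenvalues, so the exceptional $M$ form a null set, and the integral vanishes. Thus $\vecalf$ is uniformly distributed and independent of $(M,p')$.
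\end{proof}

\begin{lem}\label{lem:graph}
If $\nu\neq\mu$ is admissible, there is a compact set $E\subset X$ with $\nu(E)>0$ such that
\begin{enumerate}
\item[(i)] $pw\neq p$ for all $p\in E$ and $w\in W\setminus\{1\}$;
\item[(ii)] if $p,p'\in E$ and $\overline p_1=\overline p{}'_1$, then $p'=pw$ with $w\in W$, $\|w-1\|\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (i) holds for $\nu$-almost every $p$, because each $\overline p_i$ is Haar distributed. Indeed, write $\overline p_i=\Gamma g$ and suppose $p_iw_i=p_i$. Then $g\overline w_ig^{-1}\in\Gamma$ fixes $\vece_dg^{-1}$, and for almost every $g$ no non-trivial element of $\Gamma$ does so. Thus $\overline w_i=1$. In the affine case $w_i$ is then a translation by a vector of $\overline p_i$ with first coordinate zero, and in almost every lattice the only such vector is $\bn$.

By Wiener's pointwise ergodic theorem \cite[Chapter 6]{Krengel}, for $\nu$-almost every $p$ the ergodic component $\nu_p$ of $\nu$ satisfies
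\begin{equation}\label{eq:wiener}
A_{T,B}f(p):=\frac1{|B|}\int_Bf\bigl(p\,n(T\vecs)\bigr)\,d\vecs\longrightarrow\nu_p(f)\qquad(T\to\infty)
\end{equation}
for all $f\in C_c(X)$ and all boxes $B\subset Q$ with rational vertices. (Such boxes reduce by inclusion--exclusion to boxes with a vertex at the origin.) Almost every $\nu_p$ is admissible, since $U$ is ergodic on each proper quotient by Lemma \ref{lem:mixing}. Since $\nu\neq\mu$, we have $\nu_p\neq\mu$ on a set of positive measure. By Egorov's theorem and the separability of $C_c(X)$, there is a compact set $E_0$ of positive measure on which (i) holds, $\nu_p$ is admissible and different from $\mu$, and \eqref{eq:wiener} is uniform for each $f$ and $B$. In particular,
\begin{equation}\label{eq:uniform}
A_{T_k,B}f(p_k)\to\nu_p(f)\qquad\text{if }p_k\to p\text{ in }E_0\text{ and }T_k\to\infty.
\end{equation}

Fix $p$ in the support of $\nu|_{E_0}$. We claim that the intersection of $E_0$ with a small closed ball about $p$ satisfies (ii). If not, there are points $p^{(k)}$ and $p^{(k)}h_k$ in $E_0$, with the same image in $\overline X_1$, such that $p^{(k)}\to p$, $h_k\to1$ and $h_k\notin W$. By discreteness, the first component of $h_k$ has trivial linear part for large $k$. By \eqref{eq:central} the polynomial $h_k[\vecs]$ is not constant, so we can choose $T_k$ with
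\[
\sup_{\vecs\in Q}\bigl\|h_k[T_k\vecs]-1\bigr\|=1,
\]
and $T_k\to\infty$ because $h_k\to1$. Along a subsequence, $h_k[T_k\vecs]$ converges locally uniformly to a polynomial map $w(\vecs)$ with $\sup_Q\|w(\vecs)-1\|=1$. Each $w(\vecs)$ commutes with $U$, since $w(\vecs)[\vecs']=\lim h_k[T_k\vecs+\vecs']=w(\vecs)$. Choose $\vecs_0$ in the interior of $Q$ with $w:=w(\vecs_0)\neq1$. Then $w\in W$ by \eqref{eq:central}, and $\overline w_1=1$.

Let $f\in C_c(X)$, $f_w(y)=f(yw)$ and $\varepsilon>0$. We have
\[
p^{(k)}h_k\,n(T_k\vecs)=p^{(k)}n(T_k\vecs)\,h_k[T_k\vecs].
\]
So if $B$ is a small box about $\vecs_0$ and $k$ is large, the uniform continuity of $f$ gives
\[
\bigl|A_{T_k,B}f(p^{(k)}h_k)-A_{T_k,B}f_w(p^{(k)})\bigr|\leq\varepsilon .
\]
By \eqref{eq:uniform}, $\nu_p(f)=\nu_p(f_w)$. Lemma \ref{lem:extra} now yields $\nu_p=\mu$, contrary to the choice of $E_0$.
\end{proof}

\section{Expanding translates}\label{sec:Translates}

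Fix a complete Riemannian metric on $X$. Given a compact set $E$, put $f_k(p)=\max\{0,1-k\dist(p,E)\}$. These functions lie in $C_c(X)$ and decrease to the indicator function of $E$.

\begin{lem}\label{lem:separation}
Let $E$ satisfy {\rm(i)} and {\rm(ii)}, and let $y\neq y'$ be points of $X$ with $\overline y_1=\overline y{}'_1$. Then
\begin{equation}\label{eq:separation}
\lim_{k\to\infty}\limsup_{t\to\infty}\int_Qf_k\bigl(y\,n(\vecs)\Phi^t\bigr)\,f_k\bigl(y'n(\vecs)\Phi^t\bigr)\,d\vecs=0.
\end{equation}
\end{lem}

\begin{proof}
Let $\theta(r)$ be the supremum of $|\{\vecs\in Q:|P(\vecs)|\leq r\}|$ over polynomials $P$ of degree at most two with $\sup_Q|P|=1$. These polynomials form a compact set and have null zero sets, so $\theta(r)\to0$ as $r\to0$.

Fix $R>2$. Let $\|\cdot\|_\varepsilon$ be the maximum norm in which all entries except the unstable ones are weighted by $1/\varepsilon$, and let $\Omega(r)=\{h\in\widehat G:\|h-1\|_\varepsilon\leq r\}$. For small $\varepsilon$ the following hold.

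(a) \emph{If $\dist(p,E)\leq\varepsilon$, then $h\mapsto ph$ is injective on $\Omega(R)$.} Otherwise, along a sequence $\varepsilon\to0$, we would have $ph=ph'$ with $h\neq h'$, where $p$ converges to a point of $E$ and $h,h'$ converge to elements of $W$. These two elements are equal by (i). So $h'h^{-1}\to1$ while $h'h^{-1}\neq1$ fixes $p$, which contradicts discreteness.

(b) \emph{If $t$ is large and $ym=y'$ with $m\in\widehat G$, then $\Phi^{-t}m[\vecs]\Phi^t\notin\Omega(R)$ for some $\vecs\in Q$.} Otherwise each component of $m$ has $|a-1|\leq R\varepsilon$, and the polynomials \eqref{eq:poly} are bounded by $R\e^{-t}$ on $Q$. Their coefficients are then $O(R\e^{-t})$, whence $\|m-1\|=O(R\varepsilon+R\e^{-t})$. For small $\varepsilon$ and large $t$ this is incompatible with $y\neq y'$.

Fix such an $\varepsilon$. By (ii) and compactness, we have for large $k$:

(c) \emph{If $f_k(p)f_k(p')\neq0$ and $\overline p_1=\overline p{}'_1$, then $\dist(p,E)\leq\varepsilon$ and $p'\in p\,\Omega(2)$.}

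Take $k$ and $t$ large. Put $p(\vecs)=y\,n(\vecs)\Phi^t$ and $p'(\vecs)=y'n(\vecs)\Phi^t$, and let $S\subset Q$ be the set where the integrand in \eqref{eq:separation} is non-zero. Let $\vecs_0\in S$. By (c) there is $m$ with $ym=y'$ such that $h(\vecs)=\Phi^{-t}m[\vecs]\Phi^t$ lies in $\Omega(2)$ at $\vecs_0$. Note that $p'(\vecs)=p(\vecs)h(\vecs)$ for all $\vecs$. Let $B\subset Q$ be the largest dyadic cube containing $\vecs_0$ with $h(B)\subset\Omega(R)$. By (b), $B\neq Q$, so some weighted entry of $h(\vecs)-1$ exceeds $R$ in modulus somewhere on the parent cube of $B$. On $S\cap B$ that entry is at most $2$ in modulus, since (a) and (c) force $h(\vecs)\in\Omega(2)$ there. Rescaling the parent cube to $Q$, we obtain
\[
|S\cap B|\leq2^{d-1}\theta(2/R)\,|B|.
\]
The maximal cubes among those so obtained are disjoint and cover $S$. Hence $|S|\leq2^{d-1}\theta(2/R)$, and $R$ was arbitrary.
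\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
We use induction on $\dim X$. If $X=\overline X_1$, the law of $xg$ is absolutely continuous with respect to $\mu$, and the theorem follows from Lemma \ref{lem:mixing}. Suppose that $X\neq\overline X_1$ and that the theorem holds for all proper quotients.

The laws of $xg\Phi^t$ are tight, since their projections to each $\overline X_i$ converge and $X\to\prod_i\overline X_i$ is proper. Let $\nu$ be their limit along a sequence $t_l\to\infty$, and let $\psi\in L^1(G)$ be the density of $g$. Since $\Phi^tn(\vecs)=n(\e^{-dt}\vecs)\Phi^t$ and translation is continuous in $L^1(G)$, the measure $\nu$ is $U$-invariant. So $\nu$ is admissible. Suppose $\nu\neq\mu$, and take $E$ from Lemma \ref{lem:graph}.

Let $\Lambda$ and $\Delta$ be the stabilizers in $G$ of $\overline x_1$ and $x$. Then $\Lambda$ is a lattice, and $\Delta$ has infinite index in it. For $N\geq2$ this follows from incommensurability. For $N=1$ it holds because $\vecalf_1\notin\Q^d$ has an infinite $\SL(d,\Z)$-orbit modulo $\Z^d$, as one sees by applying elementary matrices.

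After passing to a subsequence, the functions $g\mapsto f_k(xg\Phi^{t_l})$ have a weak-$*$ limit $\chi_k\in L^\infty(G)$ for each $k$. The $\chi_k$ decrease to a function $\chi$ with $0\leq\chi\leq1$ and
\begin{equation}\label{eq:positive}
\int_G\chi\psi\,dg=\lim_{k\to\infty}\nu(f_k)=\nu(E)>0.
\end{equation}
Each $\chi_k$ is left invariant under $\Delta$. It is right invariant under $u=\trans n(\vecs)$ for every $\vecs$, because $\Phi^{-t}u\Phi^t\to1$ and $f_k$ is uniformly continuous. The same is therefore true of $\chi$.

We claim that
\begin{equation}\label{eq:sum}
\sum_{\gamma\in\Delta\bs\Lambda}\chi(\gamma g)\leq1\qquad\text{for almost every }g.
\end{equation}
Let $\gamma_1,\ldots,\gamma_J\in\Lambda$ represent distinct cosets, and let $C\subset G$ be compact. For $i\neq j$ and every $g$, Lemma \ref{lem:separation} applies to $y=x\gamma_ig$ and $y'=x\gamma_jg$. Integrate \eqref{eq:separation} over $g$ in the bounded set $C\,n(-Q)$. The theorems of Fubini and Fatou give
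\[
\lim_{k\to\infty}\limsup_{l\to\infty}\int_Cf_k(x\gamma_ig\Phi^{t_l})\,f_k(x\gamma_jg\Phi^{t_l})\,dg=0 .
\]
Numbers $c_j\in[0,1]$ satisfy $\sum_jc_j\leq1+\sum_{i<j}c_ic_j$; by multilinearity it suffices to check this for $c_j\in\{0,1\}$. Apply this to $c_j=f_k(x\gamma_jg\Phi^{t_l})$, integrate over $C$, and let $l\to\infty$ and then $k\to\infty$. We get $\int_C\sum_j\chi(\gamma_jg)\,dg\leq\vol(C)$, which proves \eqref{eq:sum}.

Integrating \eqref{eq:sum} over $\Lambda\bs G$, we find
\[
\int_{\Delta\bs G}\chi^2\,dg\leq\int_{\Delta\bs G}\chi\,dg\leq\vol(\Lambda\bs G)<\infty .
\]
Thus $\chi$ is a vector in $L^2(\Delta\bs G)$ fixed by an unbounded subgroup of $G$. As $\Delta\bs G$ has infinite volume, the Howe--Moore theorem gives $\chi=0$. This contradicts \eqref{eq:positive}, so $\nu=\mu$.
\end{proof}

\section{Proof of the limit theorems}\label{sec:Proofs}

We finally deduce Theorems \ref{thm:free} and \ref{thm:kernel}, using the rescaling of \cite{partI}. If $\vecalf_i\notin\Q^d$, let $X_i$ be affine and $x_i=(\Z^d+\vecalf_i)M_i$, and for $p\in X$ put $\scrL_i(p)=\nbar_i^{-1/d}p_i$. If $\vecalf_i\in r_i^{-1}\Z^d$, let $X_i=\Gamma(r_i)\bs G$ and $x_i=\Gamma(r_i)M_i$, and put $\scrL_i(p)=\nbar_i^{-1/d}(\Z^d+\vecalf_i)M$ when $p_i=\Gamma(r_i)M$. Then $x$ satisfies the hypotheses of Theorem \ref{thm:equi}. With $\rho=\e^{-t}$ and $p=xK(\vecv)\Phi^t$ we have
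\[
\scrL_i(p)=(\scrL_i-\vecq)K(\vecv)\Phi^t,
\]
and by Corollary \ref{cor:sphere} the law of $(\vecv,p)$ tends to $\lambda\times\mu$.

Move $\vecq$ to the origin and rotate by $K(\vecv)$. The particle then follows the ray $\rho(b,\vecz)+\tau\vece_1$, where $b=b(\vecv)$ and $\vecz=\vecz(\vecv)$. A point $(\xi,\vecz+\vecw)$ of $\scrL_i(p)$ corresponds to a scatterer centered at $(\rho^{1-d}\xi,\rho(\vecz+\vecw))$. The scatterer at $\vecq$, if there is one, is not met, and all other centers stay at a distance from $\vecq$ that is bounded below. Hence for small $\rho$ the ray meets a scatterer if and only if the corresponding point lies in $\fZ(\vecz)$. It enters at the time $\tau$, and with the outward normal $\vecw_1$, given by
\begin{equation}\label{eq:hit}
\rho^{d-1}\tau=\xi-\rho^d\bigl(b+\sqrt{1-|\vecw|^2}\bigr),\qquad
-\vecw_1K(\vecv)=\bigl(\sqrt{1-|\vecw|^2},\vecw\bigr).
\end{equation}

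By the remarks in Section \ref{sec:Free} and independence, $(\lambda\times\mu)$-almost every pair $(\vecv,p)$ has the following properties. The map $K$ is continuous at $\vecv$. The disjoint union of the $\scrL_i(p)$ has a unique first point in $\fZ(\vecz(\vecv))$. It has no point on the boundary of this cylinder, except possibly the origin, which occurs only for $\vecalf_i\in\Z^d$ and does not move when $p$ is varied. At such a pair the first point and its index depend continuously on $(\vecv,p)$, and the other points of the cylinder stay behind it by a fixed margin. The correction to $\xi$ in \eqref{eq:hit} is $O(\rho^d)$. By Skorokhod's representation theorem, $(\rho^{d-1}\tau_1,-\vecw_1K(\vecv),h_1)$ therefore converges in distribution to
\[
\bigl(\xi,(\sqrt{1-|\vecw|^2},\vecw),j\bigr),
\]
where $(\vecv,p)$ has law $\lambda\times\mu$ and $(\xi,\vecz(\vecv)+\vecw)\in\scrL_j(p)$ is the first point of the union.

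Under $\lambda\times\mu$ the $\scrL_i(p)$ are independent of each other and of $\vecv$. By $G$-invariance, $\scrL_i(p)$ has the same law as $\Theta_{\vecalf_i}\diag(\nbar_i^{-1},1,\ldots,1)$. So, given $\vecv$, its first point has density $\nbar_i\Phi_{\vecalf_i}(\nbar_i\xi,\vecw,\vecz(\vecv))$, and lies beyond $\xi$ with probability $F_{\vecalf_i}(\nbar_i\xi,\vecz(\vecv))$. The limit law is thus absolutely continuous in $(\xi,\vecw)$, and the events in \eqref{eq:free} and \eqref{eq:kernel} are continuity sets for it. By independence their probabilities are the stated right-hand sides. This proves Theorems \ref{thm:free} and \ref{thm:kernel}. \qed

\end{document}
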